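\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Patterns with exponential growth are avoided by automatic words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word avoids a pattern $p$ if none of its factors is the image of $p$ by a non-erasing morphism. Cassaigne conjectured that a pattern that is avoidable over $k$ letters is always avoided by a morphic word over $k$ letters. This was recently disproved. We prove the conjecture for every pattern that is avoided by exponentially many words over $k$ letters, and the word we obtain is automatic. It follows that every $k$-avoidable pattern is avoided by an automatic word over $k+1$ letters, and that the undecidability of $k$-avoidability is confined to subexponential growth.
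\end{abstract}

%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%

Let $\Sigma_k=\{0,\dots,k-1\}$. A \emph{pattern} is a non-empty finite word whose letters are called variables. It \emph{occurs} in a word $w$ if $h(p)$ is a factor of $w$ for some non-erasing morphism $h$, where $p$ is the pattern. Otherwise $w$ \emph{avoids} $p$. We call $p$ \emph{$k$-avoidable} if some infinite word over $\Sigma_k$ avoids it, and \emph{doubled} if each of its variables appears at least twice. A language has \emph{exponential growth} if, for some $\gamma>1$, it contains at least $\gamma^n$ words of every length $n$. An infinite word is \emph{morphic} if it is a letter-to-letter image of a fixed point obtained by iterating a morphism. We call it \emph{automatic} if this morphism can be chosen $2$-uniform. See~\cite{Lothaire,AS} for background.

Avoidability is usually proved in one of two ways. One can exhibit a morphic word, or one can show by counting that the words avoiding $p$ have exponential growth, as in the power series method~\cite{BellGoh,Rampersad,BSW}. Ochem's proof that doubled patterns are $3$-avoidable~\cite{Ochem16} combines explicit morphisms with this method. Cassaigne~\cite{Cassaigne} conjectured in 1994 that the first way is always available: every $k$-avoidable pattern should be avoided by a morphic word over $\Sigma_k$ (see also~\cite[Conjecture 1.1.03.5]{Neraud}). Very recently, Ochem~\cite{Ochem26b} gave a counterexample for $k=2$ and proved that $2$-avoidability is undecidable.

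We show that the conjecture is true for all the patterns that counting can reach.

\begin{theorem}\label{main}
If the words over $\Sigma_k$ avoiding a pattern $p$ have exponential growth, then an automatic word over $\Sigma_k$ avoids $p$.
\end{theorem}

We prove a stronger statement. A \emph{pattern with constants} may also contain letters of $\Sigma_k$, which $h$ must fix. A language is \emph{factorial} if it contains the factors of its words.

\begin{theorem}\label{general}
Let $\cF\subseteq\Sigma_k^*$ be a factorial language with exponential growth and let $s\ge1$. There is a uniformly recurrent automatic word $Z$ over $\Sigma_k$ such that every pattern with constants of length at most $s$ that occurs in $Z$ also occurs in a word of $\cF$.
\end{theorem}

Thus Theorem~\ref{main} extends to the simultaneous avoidance of finitely many patterns and finitely many factors. Since $Z$ is recurrent, it also extends to formulas, by joining their fragments with new variables.

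\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}[$\quad$(a)]
\item Every $k$-avoidable pattern is avoided by an automatic word over $\Sigma_{k+1}$.
\item Every doubled pattern is avoided by a ternary automatic word.
\item There is an algorithm that, given $p$ and $k$, halts whenever the language of words over $\Sigma_k$ avoiding $p$ is finite or has exponential growth, and that correctly says whether $p$ is $k$-avoidable whenever it halts.
\end{enumerate}
\end{corollary}

By~\cite{Ochem26b}, the growth hypothesis cannot be removed from Theorem~\ref{main}, the extra letter in (a) is needed for $k=2$, and no algorithm as in (c) halts on every input.

Morphic words avoiding a given avoidable pattern have long been known over larger alphabets, whose size depends on the number of variables~\cite{BEM,Zimin,BMT}. Over a prescribed alphabet, they have been constructed for particular patterns or families, see for instance~\cite{Cassaigne,Ochem06,Ochem26a}. We are not aware of an earlier result that derives them from the growth alone.

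A language with exponential growth need not contain the factors of any morphic word, since there are minimal subshifts with positive entropy~\cite{Grillenberger}. So the word $Z$ will in general have factors outside $\cF$, and we must show that they create no new pattern. We take $Z=\psi(y)$, where $y$ is a Toeplitz word. Given an occurrence of a pattern in $Z$, we keep the short images and we rebuild the long ones inside $\cF$, one scale after the other. Section~\ref{sec:branch} finds the needed structures in $\cF$, Section~\ref{sec:y} defines $y$, Section~\ref{sec:transfer} does the rebuilding, and Section~\ref{sec:psi} constructs $\psi$.

The induction on scales is inspired by the characterization of unavoidable patterns~\cite{BEM,Zimin}. Words defined from the digits of the position, so as to keep equal factors far apart, are also used in~\cite{Ochem26a,Ochem26b}. Our coherent sets are close to the asymptotic pairs of Blanchard, Host, and Ruette~\cite{BHR}, and Lemma~\ref{box} is a form of Erd\H{o}s's argument for complete multipartite hypergraphs~\cite{Erdos}.

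%%%%%%%%%%%%%%%%%%%%%
\section{Branching in a language of exponential growth}\label{sec:branch}
%%%%%%%%%%%%%%%%%%%%%

From now on, $\cF$ is as in Theorem~\ref{general} and $\Sigma=\Sigma_k$. Let $X$ be the set of bi-infinite words whose factors are all in $\cF$. For fixed $n$ and large $m$, a word of length $n$ that extends in $\cF$ by $m$ letters on both sides is a factor of $X$, by compactness. Cutting the long words of $\cF$ into pieces of length $n$ then shows that $X$ has the same growth rate as $\cF$. By the variational principle~\cite[Chapter 8]{Walters}, $X$ carries an ergodic shift-invariant probability measure $\mu$ with entropy $H>0$.

Let $x$ be a random word with law $\mu$, and let $x[i,j)$ denote $x(i)\cdots x(j-1)$. We write $\mu(u)$ for the probability that $x[0,|u|)=u$, and we put
$$\cL=\{u\ |\ \mu(u)>0\}\subseteq\cF.$$
The \emph{past} of $x$ is its restriction to the negative integers. Let $\mu^-(u)$ be the conditional probability that $x[0,|u|)=u$ given the past. This is a random variable. The mirror image of $x$ is also ergodic with entropy $H$, so every definition and statement of this section has a mirror version.

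A property holds for \emph{almost all} words if the words of length $n$ that satisfy it have measure tending to $1$. With probability tending to $1$, the word $w=x[0,n)$ satisfies
\begin{equation}\label{smb}
\mu(w)=e^{-Hn+o(n)}\qquad\text{and}\qquad\mu^-(w)=e^{-Hn+o(n)},
\end{equation}
where $o(n)$ stands for a term bounded by a suitable deterministic sublinear function. The first estimate is the Shannon--McMillan--Breiman theorem~\cite{Shields}. The second one is the ergodic theorem for the function $-\log\mu^-(x(0))$, whose mean is $H$.

We also need the following fact, which is part of a theorem of Ornstein and Weiss~\cite{OW}. With probability tending to $1$,
\begin{equation}\label{norep}
x[0,n)\ne x[d,d+n)\quad\text{whenever }0<|d|\le e^{Hn/2}.
\end{equation}
Indeed, given the past, each $d<0$ excludes exactly one value of $x[0,n)$. Among the excluded values, those with $\mu^-(w)\le e^{-3Hn/4}$ have total conditional probability at most $e^{-Hn/4}$. We conclude by~(\ref{smb}), and the case $d>0$ is the mirror version.

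A finite set $S$ of words is \emph{left-coherent} if, with positive probability, $\mu^-(u)>0$ holds for all $u\in S$ simultaneously. So the words of $S$ can follow a common past. The mirror notion is \emph{right-coherent}, and \emph{coherent} means both. A singleton $\{u\}$ is left-coherent if and only if $u\in\cL$. Left-coherence is preserved when we pass to a subset, when we replace words by prefixes, and when we delete a common prefix $\omega$ from all the words. For the last point, append $\omega$ to the past and use the invariance of $\mu$.

\begin{lemma}\label{dense}
There are sets $T_n\subseteq\Sigma^n$ containing almost all words such that every $D\subseteq T_n$ has a coherent subset of size at least $|D|e^{-o(n)}$.
\end{lemma}

\begin{proof}
By~(\ref{smb}) and Markov's inequality, there are numbers $\varepsilon_n=o(n)$ such that almost all words $w$ satisfy the following. We have $\mu(w)\ge e^{-Hn-\varepsilon_n}$, and conditionally on $x[0,n)=w$, the inequality $\mu^-(w)\le e^{-Hn+\varepsilon_n}$ has probability at least $\frac12$. Let $T_n$ consist of the words with this property and its mirror version. For $w\in T_n$,
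$$\tfrac12\mu(w)\le e^{-Hn+\varepsilon_n}\Pr(\mu^-(w)>0),$$
so that $\Pr(\mu^-(w)>0)\ge\frac12e^{-2\varepsilon_n}$. The random set $\{w\in D\ |\ \mu^-(w)>0\}$ thus has expected size at least $\frac12e^{-2\varepsilon_n}|D|$. It takes finitely many values, so some value of at least this size has positive probability. This value is left-coherent. We then apply the mirror argument to it.
\end{proof}

Let $S$ be a non-empty finite set of non-empty words. A \emph{forward copy} of $S$ is a set $\{UuY_u\ |\ u\in S\}$, where the word $U$ does not depend on $u$. A \emph{backward copy} is a set $\{Y_uuU\ |\ u\in S\}$.

\begin{lemma}\label{copy}
If $S$ is left-coherent, then there are $c>0$ and sets $T_n\subseteq\Sigma^n$ containing almost all words such that, for large $n$, every $A\subseteq T_n$ with $|A|\ge e^{(H-c)n}$ contains a forward copy of $S$.
\end{lemma}

\begin{proof}
Let $m$ be the maximal length in $S$. Choose $0<\delta<1$ such that the event ``$\mu^-(u)\ge\delta$ for all $u\in S$'' has positive probability, say $2\eta$. Call a time $i\in[0,n-m]$ \emph{free} if this event holds for $x$ shifted by $i$. This depends only on the letters before position $i$. By the ergodic theorem, there are at least $\eta n$ free times with probability tending to $1$. Let $T_n$ consist of the words $w$ with $\mu(w)\ge e^{-Hn-o(n)}$ such that, conditionally on $x[0,n)=w$, there are at least $\eta n$ free times with probability at least $\frac12$. Almost all words are in $T_n$.

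Suppose that $A\subseteq T_n$ contains no forward copy of $S$. Then for every word $U$, there is $u\in S$ such that $Uu$ is not a prefix of a word of $A$. Let $E_i$ be the event that $x[0,i)$ is a prefix of a word of $A$. Condition on the letters before position $i$. Then $E_{i+m}$ has probability $0$ if $E_i$ fails, and at most $1-\delta$ if $i$ is free.

Let $V_i$ be the number of free times $i'<i$ with $i'\equiv i\pmod m$. Along each residue class modulo $m$, the sequence $\mathbf 1_{E_i}(1-\delta)^{-V_i}$, for $0\le i\le n$, is a supermartingale with initial value at most $1$. If there are $\eta n$ free times, then some class contains at least $\eta n/m$ of them. Hence
$$\tfrac12|A|e^{-Hn-o(n)}\le\tfrac12\sum_{w\in A}\mu(w)\le m(1-\delta)^{\eta n/m}.$$
So every $c$ with $0<c<-\frac{\eta}{m}\log(1-\delta)$ is suitable.
\end{proof}

In the next lemma, the sets depend on $n$, and products of sets are concatenations.

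\begin{lemma}\label{box}
Let $c>0$ and $g,m\ge1$, and let $M$ be a sufficiently large integer. Put $\ell_i=M^in$ and $\ell=\ell_1+\dots+\ell_m$. Let $T_i\subseteq\Sigma^{\ell_i}$ and $D\subseteq T_1\cdots T_m$ satisfy $|T_i|\le e^{H\ell_i+o(n)}$ and $|D|\ge e^{H\ell-o(n)}$. Suppose that some non-empty subsets of $T_i$ of size at most $g$ are called special, and that every subset of $T_i$ of size at least $e^{(H-c)\ell_i}$ contains a special set. Then for large $n$, there are special sets $A_i\subseteq T_i$ such that $A_1\cdots A_m\subseteq D$.
\end{lemma}

\begin{proof}
Put $z_i=g(\ell_1+\dots+\ell_i)\log k$ and $z_0=0$. If $M$ is large, then $z_{i-1}\le c\ell_i/2$. Starting from $D_0=D$, we construct $A_i$ and $D_i\subseteq T_{i+1}\cdots T_m$ such that $A_iD_i\subseteq D_{i-1}$ and
$$|D_i|\ge\exp\bigl(H(\ell_{i+1}+\dots+\ell_m)-z_i-o(n)\bigr).$$
For $v\in T_{i+1}\cdots T_m$, consider the fiber $\{u\in T_i\ |\ uv\in D_{i-1}\}$. The fibers of size less than $e^{(H-c)\ell_i}$ account for at most $\exp(H(\ell_i+\dots+\ell_m)-c\ell_i+o(n))$ words, which is less than $|D_{i-1}|/2$. So at least $|D_{i-1}|/(2|T_i|)$ fibers contain a special set. There are at most $k^{g\ell_i}$ special sets. Let $A_i$ be one that lies in the most fibers, and let $D_i$ be the set of the corresponding words $v$. This gives the required bound. At the end $D_m$ consists of the empty word.
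\end{proof}

\begin{lemma}\label{product}
Let $S_1,\dots,S_m$ be non-empty finite sets of non-empty words. Suppose that each index is declared forward or backward, and that $S_i$ is left-coherent if $i$ is forward and right-coherent if $i$ is backward. Then there is a coherent set $A_1\cdots A_m$ in which $A_i$ is a forward or backward copy of $S_i$, as declared.
\end{lemma}

\begin{proof}
Let $c$ be the least of the constants given by Lemma~\ref{copy} and its mirror version, let $g=\max|S_i|$, and choose $M$ by Lemma~\ref{box}. Let $T_i$ be the set of words of length $\ell_i$ given by Lemma~\ref{copy} for $S_i$. Its definition gives $|T_i|\le e^{H\ell_i+o(n)}$. Almost all words of length $\ell$ lie both in $T_1\cdots T_m$ and in the set of Lemma~\ref{dense}. By~(\ref{smb}), there are at least $e^{H\ell-o(n)}$ such words, so they have a coherent subset $D$ of size at least $e^{H\ell-o(n)}$. We apply Lemma~\ref{box}, the special sets being the copies of $S_i$.
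\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{A Toeplitz word with separated branchings}\label{sec:y}
%%%%%%%%%%%%%%%%%%%%%

We write integers in base $4$, the digits of a negative integer being eventually $3$. Let $j(n)$ be the least $j\ge0$ such that the digit of weight $4^j$ in $n$ is $0$ or $3$. For parameters $\rho\ge r\ge2$, we define a bi-infinite word $y$ by
$$y(n)=\Bigl(n\bmod4^\rho,\ \bigl\lfloor n/4^{j(n)}\bigr\rfloor\bmod4^r\Bigr).$$
Let $\Gamma$ be its alphabet. The letter $y(n)$ is determined by finitely many of the lowest digits of $n$. So every factor of $y$ reappears periodically.

The first part of the next lemma says that a factor knows its position modulo a number much larger than its length. The second part says that the places where two occurrences split are far from the places where two occurrences merge.

\begin{lemma}\label{toeplitz}
Let $d$ be an integer, and call $n$ a mismatch if $y(n)\ne y(n+d)$. Let $q$ be a power of $4$.
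\begin{enumerate}[$\quad$(a)]
\item If there are $L\ge1$ consecutive positions without a mismatch and $q\le4^{r-2}L$, then $q$ divides $d$.
\item If $n$ is a mismatch and the $3q$ positions before $n$ are not, then $n\equiv\frac{q-1}3\pmod q$. If $n$ is a mismatch and the $3q$ positions after $n$ are not, then $n\equiv\frac{2(q-1)}3\pmod q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can assume that $d\ne0$. Let $4^\nu$ be the largest power of $4$ dividing $d$. In both parts some position is not a mismatch, so $\nu\ge\rho$. Put $i=\nu-r+1$, so that $1\le i<\nu$. Let $K$ be the set of integers in $[0,4^i)$ whose $i$ digits are all $1$ or $2$.

The integers $n$ and $n+d$ have the same digits below weight $4^\nu$, and different digits of weight $4^\nu$. So $n$ is not a mismatch if $j(n)<i$, and it is a mismatch if $j(n)=i$. If $j(n)\ge i$, then the second components of $y(n)$ and $y(n+d)$ depend only on $\lfloor n/4^i\rfloor$. Hence the set of mismatches is a union of sets $4^im+K$, and this union includes every $m\equiv0,3\pmod4$. In particular, an interval without a mismatch has length less than $3\cdot4^i$.

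In (a), this gives $4^\nu=4^{r-1}4^i>4^{r-2}L\ge q$. In (b), it gives $q<4^i$, so the digits of $n$ of weight less than $q$ are $1$ or $2$. If one of them is $2$, then changing it to $1$ gives a mismatch at distance less than $q$ before $n$. So in the first case of (b) they are all $1$. In the same way, they are all $2$ in the second case.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Transferring occurrences}\label{sec:transfer}
%%%%%%%%%%%%%%%%%%%%%

Let $W$ be a non-empty finite set of non-empty factors of $y$, and let $L$ be their maximal length. A map $\varphi:W\to\Sigma^+$ \emph{preserves branchings} if the following holds for every non-empty set $S\subseteq W$ of words of length $L$.
\begin{itemize}
\item If there is a word $\kappa$ of length $L$ such that $\kappa u$ is a factor of $y$ for all $u\in S$, then $\varphi(S)$ is left-coherent.
\item If there is a word $\kappa$ of length $L$ such that $u\kappa$ is a factor of $y$ for all $u\in S$, then $\varphi(S)$ is right-coherent.
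\end{itemize}
Taking for $S$ a singleton, we see that $\varphi(u)\in\cL$ for every $u\in W$ of length $L$. A non-erasing morphism $\psi:\Gamma^*\to\Sigma^*$ is \emph{$N$-good} if it preserves branchings on every such set $W$ with $L\le N$.

Fix an integer $t_0\ge1$. Given $\psi$, a \emph{model} of $W$ is a map $\varphi:W\to\Sigma^+$ such that
\begin{enumerate}[$\quad$(M1)]
\item $\varphi(uv)=\varphi(u)\varphi(v)$ whenever $u,v,uv\in W$,
\item $\varphi(u)=\psi(u)$ whenever $|u|\le t_0$,
\item $\varphi$ preserves branchings.
\end{enumerate}
If $\psi$ is $N$-good and $L\le N$, then $\psi$ itself is a model. The point of the next lemma is that $L$ is arbitrary.

\begin{lemma}\label{transfer}
For all integers $m\ge0$ and $t,\Lambda\ge1$, there exist $r_0$ and $N$ with the following property. Let $\rho\ge r\ge r_0$ and let $\psi$ be $N$-good. If $|W|\le t$ and at most $m$ words of $W$ have length less than $L/\Lambda$, then $W$ has a model.
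\end{lemma}

\begin{proof}
We use induction on $m$. Put $G=1600t$. We choose $r_0$ and $N$ such that $4^{r_0-2}\ge8t\Lambda$ and $N\ge\Lambda Gt_0$. If $m\ge1$, we also take them large enough for the triples $(m-1,t,\Lambda G)$ and $(m-1,7t^2,32t)$.

We can assume that $L>N$. If a word of $W$ has its length in $[L/(\Lambda G),L/\Lambda)$, then we conclude by induction with $(m-1,t,\Lambda G)$. So we assume that every word of $W$ is either \emph{long}, of length at least $L/\Lambda$, or \emph{short}, of length less than $L/(\Lambda G)$. Let $\ell_0$ be the maximum of $t_0$ and of the lengths of the short words. Let $\ell$ be the power of $4$ with $8t\ell_0\le\ell<32t\ell_0$. Every long word has length more than $G\ell_0>50\ell$.

\medskip\noindent\emph{Placing the long words.}
Let $Q$ be the power of $4$ with $2tL<Q\le8tL$. By Lemma~\ref{toeplitz}(a), all the occurrences of a factor of length at least $L/\Lambda$ start at the same position modulo $Q$. So every long word defines a closed arc of the circle $\mathbb Z/Q\mathbb Z$. These arcs cover at most $t(L+1)<Q$ points, and we cut the circle at an uncovered point. This assigns to every long word $u$ an integer interval $I_u=[a_u,b_u)$ of length $|u|$. If $u$ and $w$ are long, then $a_u=a_w$ when $u$ is a prefix of $w$, and $b_u=b_w$ when $u$ is a suffix of $w$. We call the integers $a_u$ and $b_u$ \emph{endpoints}.

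A \emph{view} is a shift of $y$ by a multiple of $Q$. It is a view \emph{of $u$} if it reads $u$ on $I_u$. Every occurrence of a long word $u$ gives a view of $u$. We fix one of them, denoted by $y_u$.

We partition $\mathbb Z$ into \emph{cells}, which are intervals of length $\ell$, in such a way that every endpoint is at distance more than $\ell_0$ from every cell boundary. This is possible since at most $2t(2\ell_0+1)<\ell$ offsets are excluded. Two endpoints at distance at most $\ell_0$ are then in the same cell. A cell is \emph{active} if it contains an endpoint.

\medskip\noindent\emph{The two kinds of cells.}
Put $q=16\ell$, which divides $Q$. The two residue classes in Lemma~\ref{toeplitz}(b) are at distance at least $5\ell$, so three consecutive cells cannot meet both. By considering a last or a first mismatch, we see that every cell $J$ has at least one of the following properties.
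\begin{itemize}
\item \emph{Forward}: two views that agree on the $48\ell$ positions after $J$ also agree on $J$ and on the previous cell.
\item \emph{Backward}: two views that agree on the $48\ell$ positions before $J$ also agree on $J$ and on the next cell.
\end{itemize}
We declare every cell to be of exactly one kind, according to a property that it has.

Let $u$ be long and let $J$ be an active cell meeting $I_u$. The \emph{content} $c(u,J)$ is the word read by $y_u$ on $J$. The \emph{context} $\kappa(u,J)$ is the word read by $y_u$ on the previous cell if $J$ is forward, and on the next cell if $J$ is backward. We claim the following.
\begin{quote}
$(*)$\quad All the views of $u$ give the same context. They also give the same content, except possibly if $J$ is forward and contains $b_u$, or if $J$ is backward and contains $a_u$.
\end{quote}
Suppose that $J$ is forward. If $I_u$ contains the previous cell, then $(*)$ is clear. Otherwise, since $|u|>50\ell$, the interval $I_u$ contains the $48\ell$ positions after $J$, and these determine both the content and the context. The backward case is symmetric.

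\medskip\noindent\emph{The smaller set.}
An endpoint $z\in J$ splits a content $c=c(u,J)$ as $c=c^{<z}c^{\ge z}$. Let $W'$ consist of the short words of $W$, of all the contents, and of all these pieces $c^{<z}$ and $c^{\ge z}$. Then $|W'|\le t+2t^2+4t^2\le7t^2$, and the maximal length in $W'$ is $\ell$. The contents and their pieces have length more than $\ell_0$.

If $\ell_0=t_0$, then $\ell\le N$ and $\psi$ is a model of $W'$. Otherwise, some short word has length $\ell_0>\ell/(32t)$. Then at most $m-1$ words of $W'$ have length less than $\ell/(32t)$, and the induction applies. In both cases, $W'$ has a model $\varphi'$.

For an active cell $J$ and a context $\kappa$ that arises at $J$, put
$$S_{J,\kappa}=\{\varphi'(c(u,J))\ |\ \kappa(u,J)=\kappa\}.$$
By (M3), this set is left-coherent if $J$ is forward, and right-coherent if $J$ is backward. We order the pairs $(J,\kappa)$ from left to right according to $J$, and arbitrarily for equal $J$. Lemma~\ref{product} gives a coherent product
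$$\Pi=\prod_{(J,\kappa)}A_{J,\kappa},$$
where $A_{J,\kappa}$ is a copy of $S_{J,\kappa}$ of the same kind as $J$. In every $A_{J,\kappa}$ we choose a default element.

\medskip\noindent\emph{Definition of $\varphi$.}
Let $J$ be an active cell meeting $I_u$, and let $c=c(u,J)$. We define a word $\tau(u,J)\in\prod_\kappa A_{J,\kappa}$ by taking the element indexed by $\varphi'(c)$ for $\kappa=\kappa(u,J)$, and the default element for every other $\kappa$. Then
$$\tau(u,J)=\alpha\,\varphi'(c)\,\beta,$$
where $\alpha$ and $\beta$ depend only on $J$, the context, and the content. Moreover, by the definition of a copy, $\alpha$ does not depend on the content if $J$ is forward, and $\beta$ does not depend on the content if $J$ is backward. For an endpoint $z\in J$, we put
$$\tau^-(u,z)=\alpha\,\varphi'(c^{<z})\qquad\text{and}\qquad\tau^+(u,z)=\varphi'(c^{\ge z})\,\beta.$$
By (M1) for $\varphi'$, we have $\tau(u,J)=\tau^-(u,z)\tau^+(u,z)$.

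We set $\varphi(u)=\varphi'(u)$ if $u$ is short. If $u$ is long, we set
\begin{equation}\label{phi}
\varphi(u)=\tau^+(u,a_u)\,\Bigl(\prod_J\tau(u,J)\Bigr)\,\tau^-(u,b_u),
\end{equation}
where $J$ runs from left to right over the active cells strictly between the cell of $a_u$ and the cell of $b_u$. This word is non-empty. Words of length at most $t_0$ are short, so (M2) holds.

\medskip\noindent\emph{Proof of (M1).}
Let $u$ be a long prefix or suffix of $w\in W$. Then $y_w$ is a view of $u$. We claim that every factor in~(\ref{phi}) is unchanged if its first argument $u$ is replaced by $w$. This follows from $(*)$, except in the two exceptional cases. If the cell of $b_u$ is forward, then $\tau^-(u,b_u)$ depends only on the context and on $c^{<b_u}$, which is a suffix of $u$. So it is also unchanged. The other exceptional case is symmetric.

Now let $w=uv$ with $u,v,w\in W$. If $w$ is short, we use (M1) for $\varphi'$. If $w$ is long, then so is at least one of $u$ and $v$. If both are long, then $z=b_u=a_v$ lies in an active cell $J$ strictly between those of $a_w$ and $b_w$. The claim and the equality $\tau(w,J)=\tau^-(w,z)\tau^+(w,z)$ give $\varphi(w)=\varphi(u)\varphi(v)$. If $v$ is short, then $b_u$ and $b_w$ lie in the same cell $J$, and $c=c(w,J)$ satisfies $c^{<b_w}=c^{<b_u}v$. So $\tau^-(w,b_w)=\tau^-(w,b_u)\varphi'(v)$, and we conclude again by the claim. The case where $u$ is short is symmetric.

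\medskip\noindent\emph{Proof of (M3).}
By symmetry, it suffices to consider a set $S\subseteq W$ of words of length $L$ and a word $\kappa_0$ of length $L$ such that every $\kappa_0u$, with $u\in S$, is a factor of $y$. The occurrences of $\kappa_0$ are congruent modulo $Q$. So all $u\in S$ have the same endpoint $a_u=a$, and each has a view that reads $\kappa_0$ just before $a$. Let $J$ be the cell of $a$.

If $J$ is forward, then by $(*)$ we can read the contents and contexts in these views. So the context and the piece $c^{<a}$ are the same for all $u\in S$, and thus so is $\tau^-(u,a)$. If $J$ is backward, then these views agree on $J$ and on the next cell, since $L>50\ell$. So the context and the piece $c^{\ge a}$, which both lie inside $u$, are the same for all $u\in S$, and thus so is $\tau^+(u,a)$.

Fix $u_0\in S$. In both cases, $\tau^-(u_0,a)\tau^+(u,a)\in\prod_\kappa A_{J,\kappa}$ for every $u\in S$. Let $\omega$ be the product of the default elements of the active cells before $J$, followed by $\tau^-(u_0,a)$. Then every word $\omega\varphi(u)$ with $u\in S$ is a prefix of a word of $\Pi$. Since $\Pi$ is left-coherent, so is $\varphi(S)$.
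\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Constructing the morphism}\label{sec:psi}
%%%%%%%%%%%%%%%%%%%%%

The words $\psi(a)$ with $a\in\Gamma$ are called \emph{blocks}. We say that $\psi$ is \emph{synchronizing} if every occurrence of a block $\psi(a)$ in $\psi(y)$ is the image of an occurrence of $a$ in $y$.

\begin{lemma}\label{morphism}
For all $r\ge2$ and $N\ge1$, there are $\rho\ge r$ and a synchronizing $N$-good morphism $\psi$ such that $|\psi(a)|$ is at least $2$ and depends only on the first component of $a$.
\end{lemma}

\begin{proof}
Choose $j$ with $4^j\ge2N$, and put $\rho=j+r$, $P=4^\rho$, and $g=4^r$. For $i$ modulo $P$, let $\Gamma_i$ be the set of letters with first component $i$. Then $|\Gamma_i|\le g$. If $-2N\le i<2N$, then the digit of weight $4^j$ in $i$ is $0$ or $3$, so $|\Gamma_i|=1$.

The word $\psi(y)$ will have the form $\cdots FC_1FC_2F\cdots$. The fixed word $F$ will be the image of the positions in $[-N,N)$, and the words $C_i$ will be the images of the other $m=P-2N$ positions of a period.

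Choose $M\ge3$ large enough for Lemma~\ref{box} with $c=H/2$, and such that $HM/2>3\log k$. Put $K=M+\dots+M^m$. Now let $n$ tend to infinity. When a word of length divisible by $n$ is cut into pieces of length $n$, these pieces are called its \emph{units}. Let $T\subseteq\Sigma^n$ contain almost all words and have size $e^{Hn+o(n)}$. Let $\cC$ be the set of the words $C\in T^K$ that belong to the set of Lemma~\ref{dense} and in which every unit occurs only once as a factor. By~(\ref{norep}), almost all words of length $Kn$ are in $\cC$.

\medskip\noindent\emph{Closing a cycle.}
A \emph{window} of $x$ is a factor $BCR$, at a given position, with $|B|=|R|=3Nn$ and $|C|=Kn$. Put
$$D(B,R)=\{C'\in\cC\ |\ BC'R\in\cL\}.$$
Let $\varepsilon>0$, and consider the words $BCR$ such that $B,R\in T^{3N}$, $C\in\cC$, and $\mu(BCR)$ is as in~(\ref{smb}). These are almost all words. Among them, at most $|T|^{6N}e^{HKn-\varepsilon n}$ satisfy $|D(B,R)|<e^{HKn-\varepsilon n}$, and their total measure is at most $e^{-\varepsilon n+o(n)}$. We let $\varepsilon$ tend slowly to $0$ and we use~(\ref{norep}). We obtain $\eta=e^{-o(n)}$, with $\eta\le1$, such that with probability tending to $1$, a window has the two following properties.
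\begin{enumerate}[$\quad$(i)]
\item The set $D(B,R)$ has density at least $\eta$ in $T^K$.
\item No unit of $B$ or $R$ has another occurrence in $x$ starting at distance at most $e^{Hn/2}$.
\end{enumerate}

Consider $\lceil4/\eta\rceil$ consecutive disjoint windows. There is a value of $x$, with all its factors in $\cL$, for which at least $2/\eta$ of them satisfy (i) and (ii). Among at least $2/\eta$ sets of density at least $\eta$, two have an intersection of density at least $\eta^2/2$, by the Cauchy--Schwarz inequality. So we find such windows $BCR$ and $B'C'R'$, in this order, with
$$|D(B,R)\cap D(B',R')|\ge e^{HKn-o(n)}.$$
Let $F\in\cL$ be the factor of $x$ that starts with this $R$ and ends with this $B'$. Then $|F|=e^{o(n)}$. By (ii), every unit of $R$ or $B'$ occurs only once in $F$.

At most $K|F||T|^{K-1}$ words of $T^K$ have a unit that is a factor of $F$. This is negligible, and we remove these words from $D(B,R)\cap D(B',R')$. By Lemma~\ref{dense}, what remains has a coherent subset $D$ of size at least $e^{HKn-o(n)}$. Every $C\in D$ satisfies $B'C\in\cL$ and $CR\in\cL$.

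\medskip\noindent\emph{The blocks.}
We apply Lemma~\ref{box} to $D$ with $T_i=T^{M^i}$. A special set consists of $g$ words with a common prefix of length $3n$. The hypothesis holds because $e^{HMn/2}\ge gk^{3n}$ for large $n$. We fix $n$ large and, after renumbering, we get special sets such that
$$A_NA_{N+1}\cdots A_{P-N-1}\subseteq D.$$
For $N\le i<P-N$, we let $\psi$ map $\Gamma_i$ injectively into $A_i$. The common prefix of length $3n$ of $A_i$ is the \emph{marker} of position $i$.

We cut each of $R$ and $B'$ into $N$ words of length $3n$. These are the markers of the positions $-N,\dots,-1$ and $0,\dots,N-1$, respectively. Cutting $F$ at the beginning of each of these markers gives $2N$ words, which are the blocks of these positions. So the block of position $-1$ consists of the last marker of $R$ and of everything up to $B'$. Every block starts with its marker, and the length of a block depends only on its position.

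\medskip\noindent\emph{The morphism is $N$-good.}
Let $S$ be a set of factors of $y$ of the same length $L\le N$, with a common non-empty left or right context. They all occupy the same positions modulo $P$. If these positions avoid $[-N,N)$, then $\psi(S)$ is contained in some $A_i\cdots A_{i+L-1}$, which is coherent because $D$ is. Otherwise they lie in $[-2N,2N)$, and $S$ is a singleton. Its image is a factor of $F$, of $B'C$, or of $CR$, with $C\in D$. So this image is in $\cL$, and $\psi(S)$ is coherent.

\medskip\noindent\emph{The morphism is synchronizing.}
Blocks of the same position are distinct and have the same length. So it suffices to show that every marker occurs in $\cdots FC_1FC_2F\cdots$ only at its own place. An occurrence of a marker consists of three units, and it crosses at most one boundary between a copy of $F$ and a word $C_i$.

Suppose that the marker comes from $F$. If one of its units lies inside a copy of $F$, then this unit is at its own place, and so is the marker. Otherwise, two consecutive units lie inside some $C_i$. They contain a unit of $C_i$, which is then a factor of $F$. We have excluded this.

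Suppose that the marker comes from one of the sets $A_i$. One of its units crosses no boundary. It does not lie inside a copy of $F$, since no unit of a word of $D$ is a factor of $F$. So it lies inside some $C_{i'}$. The word $C_{i'}\in\cC$ carries this marker, and each of its units occurs only once in it. So the marker is at its own place.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Applying the method}\label{sec:apply}
%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{general}]
Put $t_0=s+1$ and $t=4s+2$. Let $r=r_0$ and $N$ be given by Lemma~\ref{transfer} for $(m,t,\Lambda)=(t,t,1)$, and let $\rho$ and $\psi$ be given by Lemma~\ref{morphism}. Then every set of at most $t$ non-empty factors of $y$ has a model. We put
$$Z=\psi\bigl(y(0)y(1)y(2)\cdots\bigr).$$
This word is uniformly recurrent because $y$ is. A finite automaton computes $y(n)$ from the digits of $n$. Moreover, $Z$ is obtained by grouping the letters of $y$ by $4^\rho$ and applying a uniform morphism. These operations preserve automatic words~\cite[Chapter 6]{AS}, so $Z$ is automatic.

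Let $p$ be a pattern with constants of length at most $s$, and suppose that $h(p)$ is a factor of $Z$. Call a variable $V$ \emph{wide} if $h(V)$ contains a block. Since $\psi$ is synchronizing, we can write $h(V)=\alpha_V\psi(u_V)\beta_V$, where $\psi(u_V)$ consists of all the blocks inside $h(V)$, and this decomposition is the same in every occurrence of $h(V)$.

Fix an occurrence of $h(p)$, and let $w$ be the shortest factor of $y$ whose image covers it. If $V_1,\dots,V_e$ are the successive occurrences of wide variables in $p$, then
$$w=\gamma_0\,u_{V_1}\,\gamma_1\cdots u_{V_e}\,\gamma_e.$$
The images of the symbols of $p$ are delimited by at most $s+1$ cuts. The block of every letter of a word $\gamma_i$ has one of these cuts strictly inside it. So $|\gamma_i|\le t_0$.

Let $W$ consist of the non-empty terms of this factorization of $w$ and of the non-empty prefixes of $w$ that end with one of these terms. Then $|W|\le t$, so $W$ has a model $\varphi$. By (M1) and (M2),
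$$\varphi(w)=\psi(\gamma_0)\,\varphi(u_{V_1})\,\psi(\gamma_1)\cdots\varphi(u_{V_e})\,\psi(\gamma_e).$$
Since $w$ is the longest word of $W$, (M3) gives $\varphi(w)\in\cL\subseteq\cF$. Put $h'(V)=\alpha_V\varphi(u_V)\beta_V$ for every wide variable, and let $h'$ agree with $h$ on the other symbols. Then $h'$ is non-erasing, it fixes the constants, and $h'(p)$ is a factor of $\varphi(w)$.
\end{proof}

Theorem~\ref{main} is the case where $\cF$ is the language of words avoiding $p$ and $s=|p|$.

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Take a word of length $n$ over $\Sigma_k$ avoiding $p$. Some letter occurs at least $n/k$ times in it. Replace any subset of these occurrences by the new letter $k$. The resulting words avoid $p$, since a letter-to-letter morphism maps them back to the original word. So at least $2^{n/k}$ words of length $n$ over $\Sigma_{k+1}$ avoid $p$, and Theorem~\ref{main} applies.

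(b) The ternary words avoiding a doubled pattern have exponential growth. Indeed, building on~\cite{BellGoh,Ochem16}, Domenech and Ochem~\cite{DO} showed that their growth rate is at least that of the ternary square-free words, which is greater than $1$.

(c) We run two searches in parallel. The first one looks for a length at which every word over $\Sigma_k$ contains $p$. The second one enumerates the automatic words over $\Sigma_k$ and tests whether they avoid $p$. An occurrence of $p$ is described by $|p|+1$ cut positions and by equalities between factors. So this test is a first-order property of an automatic word, and such properties are decidable~\cite{CRS}. The first search halts if the language is finite. By Theorem~\ref{main}, the second one halts if the language has exponential growth.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:con}
%%%%%%%%%%%%%%%%%%%%%

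Whenever the power series method shows that a pattern is $k$-avoidable, a search for uniform morphisms eventually shows it too. Conversely, every counterexample to Cassaigne's conjecture, including that of~\cite{Ochem26b}, is avoided by only subexponentially many words.

Two questions remain. First, our proof uses ergodic theorems and gives no bound on the size of the automaton. It would be interesting to bound it in terms of $|p|$, $k$, and the growth rate. Second, the word $Z$ certifies that $p$ is avoidable, but not that the growth is exponential. Does exponential growth always have a finite certificate? More ambitiously, can the growth rate of the words avoiding a given pattern be computed to any precision?

\end{document}
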